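\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ra}{\rightarrow}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\Z}{\boldsymbol{Z}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\Q}{\boldsymbol{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Downward jumps of algebraic dimension]{The possible downward jumps of algebraic dimension in families of compact complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $0\leq e<d\leq n-1$ we construct a smooth family of compact complex $n$-folds whose algebraic dimension is $d$ off a divisor of the parameter space and $e$ on it. Since limits of Moishezon manifolds are Moishezon, this gives every downward jump that can occur, the largest being from $n-1$ to $0$. For surfaces we show that a jump occurs at every Kato surface of trace zero, and at no other minimal surface if the global spherical shell conjecture is granted. We also answer a question of Fujiki and Pontecorvo on hyperbolic Inoue surfaces.
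\end{abstract}

\maketitle

\section{Statement of results}

We write $a(X)$ for the algebraic dimension of a compact connected complex manifold $X$. A {\em family} is a proper holomorphic submersion with connected fibers. Fujiki and Pontecorvo \cite{fp} found families of surfaces, obtained by deforming a half Inoue surface, in which $a$ equals $1$ off a divisor with normal crossings and $0$ on it. Our main result extends their theorem to all dimensions and to all admissible pairs of values.

\begin{Theorem}\label{main}
Let $n,d,e,r$ be integers with $0\leq e<d\leq n-1$ and $r\geq 1$. There is a family $\{X_t\}_{t\in T}$ of compact complex manifolds of dimension $n$, over a polydisc $T\subset\C^r$ centered at the origin, such that with $A=\{t_1\cdots t_r=0\}$ we have
\[ a(X_t)=d\ \mbox{ for all } t\notin A,\qquad a(X_t)=e\ \mbox{ for all } t\in A. \]
The fibers have fundamental group $\Z$ and second Betti number $r$. For $t\notin A$ the fiber $X_t$ is a modification of a diagonal Hopf manifold.
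\end{Theorem}

The value $d=n$ cannot occur. Indeed, if all fibers over the punctured disc are Moishezon, then so is the central fiber. For this statement see Popovici \cite{po1}\cite{po2}, Barlet \cite{ba} and Rao--Tsai \cite{rt}; we quote it, with no further hypothesis, from Rao \cite[Cor.\ 1.4]{rao}. Combining it with the case $r=1$ of the theorem we get the whole range.

\begin{Corollary}\label{range}
Let $0\leq e<d\leq n$. A family of $n$-folds over a disc with $a(X_t)=d$ for $t\neq 0$ and $a(X_0)=e$ exists if and only if $d\leq n-1$. In particular the largest downward jump in dimension $n$ is exactly $n-1$.
\end{Corollary}

The largest jump previously known to us was $[n/2]$. It comes from products and Douady spaces of the surfaces of Fujiki and Pontecorvo; see \cite[Remark 1.1]{fp} and the discussion in \cite{rao}.

\vspace{3mm}
\noindent{\bf Example}. The jump from $n-1$ to $0$ is realized by the manifolds attached, as in Section 2, to the contractions
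\[ F_t(z_1,\ldots,z_n)=\bigl(z_n,\ z_1(z_n+t),\ \ldots,\ z_{n-1}(z_n+t)\bigr). \]
For $t\neq 0$ the $n$-th iterate of $F_t$ is conjugate to a homothety, so there are $n-1$ independent invariant meromorphic functions. The monomial map $F_0$ leaves only the constants invariant.

\vspace{3mm}
In dimension two we can also say where the jumps take place. We say that the algebraic dimension {\em drops at} a compact surface $S$ if there is a family over a disc with $S_0\cong S$ and $a(S_t)>a(S)$ for all $t\neq0$. Recall that a {\em Kato surface} is a surface of class VII$_0^+$ (minimal of class VII, with $b_2>0$) containing a global spherical shell. Those of nonzero trace are the Enoki surfaces, parabolic Inoue surfaces included. Those of trace zero are the half Inoue, hyperbolic Inoue and intermediate surfaces. We write $S(\al,\bt)$ for the quotient of $\C^2-0$ by $(z,w)\mapsto(\al z,\bt w)$, where $0<|\al|,|\bt|<1$.

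\begin{Theorem}\label{surf}
Let $S$ be a compact complex surface.

{\em 1)} If the minimal model of $S$ is a Kato surface of trace zero, the algebraic dimension drops at $S$. The family can be chosen so that each $S_t$, $t\neq0$, is a blown-up elliptic Hopf surface $S(\al_t,-\al_t)$.

{\em 2)} If the algebraic dimension drops at $S$, the minimal model of $S$ is of class VII$_0^+$ and is not an Enoki surface.
\end{Theorem}

\begin{Corollary}\label{class}
Suppose that the minimal model of $S$, if it is of class VII$_0^+$, contains a global spherical shell. Then the algebraic dimension drops at $S$ if and only if this minimal model is a Kato surface of trace zero.
\end{Corollary}

{\em Remark 1.1}. The global spherical shell conjecture says that the hypothesis of Corollary \ref{class} always holds. A proof is announced in the recent preprint \cite{gss}. Granting it, the corollary applies to all compact surfaces. None of our proofs uses \cite{gss}.

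\vspace{3mm}
In \cite[Remark 3.2]{fp} it is asked whether the Kuranishi family of an arbitrary hyperbolic Inoue surface, taken with its anti-canonical curve, has a subfamily in which the algebraic dimension jumps downwards, and how such subfamilies can be characterized. The answer is as follows.

\begin{Theorem}\label{hyp}
Let $S$ be a hyperbolic Inoue surface with $b_2=r$, let $C$ be its anti-canonical curve, and let $\{(S_t,C_t)\}_{t\in T}$ be the Kuranishi family of $(S,C)$. There are coordinates $t_1,\ldots,t_r$ on $T$, centered at the base point, and a partition of $\{1,\ldots,r\}$ into nonempty sets $I$ and $J$ with the following properties. Put
\[ \al=\prod_{i\in I}t_i,\qquad \bt=\prod_{j\in J}t_j,\qquad A=\{\al\bt=0\}. \]

{\em 1)} For $t\in A$ we have $a(S_t)=0$. For $t\notin A$ the surface $S_t$ is a blowing-up of $S(\al,\bt)$.

{\em 2)} On each hypersurface $H_{p,q}=\{\al^p=\bt^q\}$, where $p,q\geq1$, the algebraic dimension is $1$ off $A$ and $0$ on $A$.

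{\em 3)} If $a(S_t)=1$ on a nonempty open subset of an irreducible analytic set $T'\subseteq T$, then $T'$ lies in some $H_{p,q}$.
\end{Theorem}

Geometrically, $H_{p,q}-A$ is the locus where the elliptic curves $E_1=\{z=0\}$ and $E_2=\{w=0\}$ of the minimal model satisfy the linear equivalence $pE_1\sim qE_2$.

Section 2 recalls Kato's construction and reduces the computation of algebraic dimensions to a question on germs of maps. Theorem \ref{main} is proved in Section 3, and the results on surfaces in Section 4.

\section{Preliminaries}

The construction below is due to Kato \cite{ka}. For surfaces, the families obtained by moving the centers of the blowing-ups were studied by Dloussky and Teleman \cite{d3}\cite{dt}. Manifolds attached to monomial germs in higher dimension are studied in \cite{iop}\cite{iopr}, and \cite{iop} contains examples of positive algebraic dimension.

Fix $n\geq2$. For $s\in\C$ let
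\[ \pi_s(x_1,\ldots,x_n)=\bigl(x_1,(x_1+s)x_2,\ldots,(x_1+s)x_n\bigr). \]
This is the blowing-up of $\C^n$ at $(-s,0,\ldots,0)$, read in an affine chart. Fix a germ $\varphi$ of biholomorphism of $(\C^n,0)$. For a parameter $u=(t_1,\ldots,t_r,g_1,\ldots,g_r)\in\C^r\times GL_n(\C)^r$ put
\begin{equation}\label{F}
F=F_u=\pi_{t_1}\circ g_1\circ\cdots\circ\pi_{t_r}\circ g_r\circ\varphi .
\end{equation}
Let $Y_0=\C^n$ and $\iota_0=\mathrm{id}$. Inductively, let $Y_k$ be the blowing-up of $Y_{k-1}$ at $\iota_{k-1}(-t_k,0,\ldots,0)$, and let $\iota_k:\C^n\ra Y_k$ be the open embedding which lifts $\iota_{k-1}\pi_{t_k}g_k$. With $\Pi:Y_r\ra\C^n$ the projection and $\sigma=\iota_r\varphi$, we have $F=\Pi\sigma$.

Let $o$ be a parameter with all $t_k=0$, and assume that $DF_o(0)$ is nilpotent. For a suitable Hermitian norm we can choose a small ball $B$ about $0$ such that $\varphi$ is an embedding near $\bar B$ and $F_o(\bar B)\subset B':=\frac12B$. For $u$ near $o$ we still have $F(\bar B)\subset B'$, and $\Pi$ is an isomorphism over the complement of $B'$. Put
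\[ \Sigma=B-\bar B',\qquad W=\Pi^{-1}(B)-\sigma(\bar B'). \]
The sets $\Pi^{-1}(\Sigma)$ and $\sigma(\Sigma)$ are disjoint collars of the two ends of $W$. Identifying them by $\sigma\Pi$ gives a compact connected complex manifold $X=X(F)$.

All the data depend holomorphically on $u$, so the $X(F_u)$ form a family over a neighborhood of $o$. The theorems of van Kampen and Mayer--Vietoris give $\pi_1(X)\cong\Z$ and $b_2(X)=r$. By the Schwarz lemma, $\|F^k(x)\|\leq2^{-k}\|x\|$ on $B$.

Let $\M_F$ be the field of meromorphic germs $f$ at $0\in\C^n$ with $f\circ F=f$.

\begin{Lemma}\label{field}
The field of meromorphic functions on $X(F)$ is isomorphic to $\M_F$.
\end{Lemma}

{\em Proof}. Regard a meromorphic function on $X$ as a function $h$ on $W$. The function $h\circ\Pi^{-1}$ on $\Sigma$ extends to a meromorphic function $f$ on $B$ by the Hartogs--Levi theorem. Since $W$ is connected, $h=f\circ\Pi$. Compatibility with the gluing means that $f\circ F=f$ on $\Sigma$, and hence on $B$.

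Conversely, $f\in\M_F$ extends to $B$ as $f\circ F^k$ with $k$ large, and then $f\circ\Pi$ descends to $X$. \hfill$\square$

\begin{Lemma}\label{hopf}
Suppose that all $t_k\neq0$, so that $G=DF(0)$ is invertible.

{\em 1)} If the germ $F$ is conjugate to $G$, then $X(F)$ is a modification of the Hopf manifold $H=(\C^n-0)/\langle G\rangle$.

{\em 2)} If each component of $F$ is a coordinate function times a unit, then $F$ is conjugate to $G$.
\end{Lemma}

{\em Proof}. 1) Let $\psi F=G\psi$, with $\psi$ invertible at $0$. Extend $\psi$ to $B$ as $G^{-k}\psi F^k$ with $k$ large. Like $F$, it is injective off a proper analytic subset. The fiber $\Pi^{-1}(0)$ is connected and has $\sigma(0)$ as an isolated point, so it consists of this point alone. It follows that $\psi^{-1}(0)=\{0\}$ and that $\psi\Pi$ does not vanish on $W$. Thus $\psi\Pi$ induces a holomorphic map $X\ra H$ of generic rank $n$.

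Let $p,p'\in W$ lie over the same general point of $H$. After exchanging them we have $\psi\Pi(p)=G^k\psi\Pi(p')$ with $k\geq0$, and so $\Pi(p)=F^k\Pi(p')$. If $k=0$, then $p=p'$. If $k\geq1$, then $p=\sigma F^{k-1}\Pi(p')$. As $p\notin\sigma(\bar B')$, this forces $k=1$ and $\Pi(p')\in\Sigma$, so $p$ and $p'$ are identified in $X$. Hence the map has degree one.

2) Here $G$ is a monomial matrix, and $G^{-1}F=(x_1v_1,\ldots,x_nv_n)$ with $v_i(0)=1$. Therefore each component of $G^{-k-1}F^{k+1}$ is the corresponding component of $G^{-k}F^k$ multiplied by one of the functions $v_j\circ F^k=1+O(2^{-k})$. So $\psi=\lim G^{-k}F^k$ exists near $0$, is tangent to the identity, and satisfies $\psi F=G\psi$. \hfill$\square$

\vspace{3mm}
Our upper bounds for $\M_F$ come from a monomial valuation which $F$ multiplies by a constant. This device is familiar in local dynamics (cf.\ \cite{fj}).

\begin{Lemma}\label{val}
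Let $F$ be a germ with components $c_ix^{a_i}u_i(x)$, where $c_i\in\C^*$, $u_i(0)=1$, and the exponents $a_i\in\Z_{\geq0}^n$ are linearly independent. Let $F^0$ be the map with components $c_ix^{a_i}$. Let $w\in\R_{>0}^n$ satisfy one of the following conditions:

{\em (a)} $a_i\cdot w=\rho w_i$ for all $i$, with a constant $\rho>1$;

{\em (b)} $F^0=\diag(c_1,\ldots,c_n)$ and $w_i=-\log|c_i|$.

\noindent Put $\Lambda=\{k\in\Z^n;\ k\cdot w=0\}$, and suppose that $x^k\circ F^0=\chi(k)x^k$ for all $k\in\Lambda$, for some character $\chi:\Lambda\ra\C^*$. Then the transcendence degree of $\M_F$ is at most the rank of $\ker\chi$.
\end{Lemma}

{\em Proof}. Give $x_i$ the weight $w_i$. For a nonzero convergent power series $f$, let $v(f)$ be the least weight of its terms and $\ini(f)$ the sum of the terms of that weight. Both extend to quotients of power series. Setting $\rho=1$ in case (b), we have
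\begin{equation}\label{in}
v(f\circ F)=\rho\,v(f),\qquad \ini(f\circ F)=\ini(f)\circ F^0 .
\end{equation}

We claim that $v(f)=0$ for every nonzero $f\in\M_F$. In case (a) this is clear. In case (b) write $\ini(f)=P/Q$, with $P$ and $Q$ coprime weighted homogeneous polynomials. By invariance, $P\circ F^0=\lambda P$ and $Q\circ F^0=\lambda Q$ with the same constant $\lambda$. Then $v(P)=-\log|\lambda|=v(Q)$, as claimed.

Since $v$ is trivial on $\M_F$, the map $f\mapsto\ini(f)$ embeds $\M_F$ in the residue field of $v$, which is the fraction field of $\C[\Lambda]$. By (\ref{in}) the image is fixed by $F^0$. Write a fixed element as $P/Q$, with $P,Q\in\C[\Lambda]$ coprime and $Q$ of constant term $1$. Then $Q\circ F^0$ is a unit times $Q$, and it has the same support and constant term as $Q$. So $Q$ is invariant, and hence so is $P$. This means that $P,Q\in\C[\ker\chi]$. \hfill$\square$

\vspace{3mm}
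In particular, for a linear contraction $G=\diag(c_1,\ldots,c_n)$ we obtain the classical formula
\begin{equation}\label{diag}
\mathrm{tr.deg}\,\M_G=\mathrm{rank}\,\{k\in\Z^n;\ c^k=1\}.
\end{equation}
The lemma gives one inequality, and the invariant monomials give the other.

\section{Proof of the main result}

The following is a special case of a theorem of Brauer \cite{br}. We include the short proof.

\begin{Lemma}\label{pisot}
For integers $m\geq2$ and $s\geq1$, the polynomial
\[ p(x)=x^m-s(x^{m-1}+\cdots+x)-1 \]
has a real root $\rho>1$ and is irreducible over $\Q$.
\end{Lemma}

{\em Proof}. The root exists because $p(1)=-s(m-1)<0$. We have
\[ (x-1)p(x)=x^{m+1}-(s+1)x^m+(s-1)x+1 . \]
The function $(s+1)R^m-R^{m+1}-(s-1)R-1$ vanishes at $R=1$ and has derivative $s(m-1)>0$ there. By Rouch\'e's theorem on circles of radius slightly larger than $1$, the only root of $p$ outside the closed unit disc is the simple root $\rho$.

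A root on the unit circle would give equality in the triangle inequality for $x^{m+1}+(s-1)x+1=(s+1)x^m$. Then $x^{m+1}=x^m=1$, so $x=1$, which is not a root of $p$. Thus a nonconstant monic integral factor of $p$ not vanishing at $\rho$ would have constant term of absolute value less than $1$. This contradicts $p(0)=-1$. \hfill$\square$

\vspace{3mm}
{\em Proof of Theorem \ref{main}}. Put $m=d-e+1$, so that $2\leq m\leq n-e$. Write the coordinates of $\C^n$ as $(z_1,\ldots,z_m,y_1,\ldots,y_{n-m})$. Choose complex numbers $\zeta_1,\ldots,\zeta_{n-m}$ of absolute value $1$ such that $\zeta_j=1$ for $j\leq e$ and the remaining ones are multiplicatively independent. In (\ref{F}) take $\varphi$ and $g_1,\ldots,g_{r-1}$ to be the identity, and let
\[ g_r(z,y)=(z_m,z_1,\ldots,z_{m-1},\zeta_1y_1,\ldots,\zeta_{n-m}y_{n-m}). \]
With $P=\prod_{k=1}^r(z_m+t_k)$ this gives
\[ F_t(z,y)=(z_m,\ z_1P,\ldots,z_{m-1}P,\ \zeta_1y_1P,\ldots,\zeta_{n-m}y_{n-m}P). \]
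The linear map $DF_0(0)$ is $(z,y)\mapsto(z_m,0,\ldots,0)$, which is nilpotent since $m\geq2$. So we obtain a family $X_t=X(F_t)$ over a small polydisc $T$, with the stated topological invariants. By Lemma \ref{field} it remains to compute the transcendence degree of $\M_{F_t}$.

Suppose first that $t\notin A$, and put $\tau=t_1\cdots t_r$, so that $0<|\tau|<1$. Then $P$ is a unit. By Lemma \ref{hopf}, $F_t$ is conjugate to $G=DF_t(0)$ and $X_t$ is a modification of the Hopf manifold of $G$. We have
\[ G^m=\diag\bigl(\tau^{m-1},\ldots,\tau^{m-1},(\zeta_1\tau)^m,\ldots,(\zeta_{n-m}\tau)^m\bigr), \]
and in particular $G$ is diagonalizable. The field $\M_G$ is the fixed field of a finite cyclic group acting on $\M_{G^m}$, so the two fields have the same transcendence degree. By the choice of the $\zeta_j$, a monomial $z^ky^l$ is invariant under $G^m$ exactly when
\[ (m-1)\sum_ik_i+m\sum_jl_j=0\quad\mbox{ and }\quad l_j=0\ \mbox{ for } j>e. \]
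These conditions define a lattice of rank $m+e-1=d$. Hence $a(X_t)=d$ by (\ref{diag}).

Now let $t\in A$, and let $s\geq1$ be the number of vanishing coordinates of $t$. Then $P$ is $z_m^s$ times a unit, so $F_t$ has the form required in Lemma \ref{val}. The monomials
\[ R_j=\frac{y_j^{m-1}}{z_1\cdots z_m},\qquad 1\leq j\leq n-m, \]
are algebraically independent and satisfy
\begin{equation}\label{R}
R_j\circ F_t=\zeta_j^{m-1}R_j .
\end{equation}
Thus $R_1,\ldots,R_e$ are invariant, and $a(X_t)\geq e$.

For the opposite inequality take $\rho$ as in Lemma \ref{pisot}. Give $z_i$ the weight
\[ w_i=\rho^{-i}+s(\rho^{-1}+\cdots+\rho^{-(i-1)}), \]
where $w_1=\rho^{-1}$, and give each $y_j$ the weight $w'=s/(\rho-1)$. The equation $p(\rho)=0$ says that $w_m=1$. Therefore
\[ w_m=\rho w_1,\qquad w_{i-1}+sw_m=\rho w_i\ \ (2\leq i\leq m),\qquad w'+sw_m=\rho w', \]
which is condition (a) of Lemma \ref{val}.

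Since $\rho$ has degree $m$ over $\Q$, the weights $w_1,\ldots,w_m$ are linearly independent over $\Q$. So the lattice $\Lambda$ has rank at most $n-m$. By (\ref{in}) and (\ref{R}), each $R_j$ has weight zero and $R_j\circ F_t^0=\zeta_j^{m-1}R_j$. The exponents of the $R_j$ therefore generate a sublattice $\Lambda_0\subseteq\Lambda$ of finite index.

The linear action of $F_t^0$ on exponents is trivial on $\Lambda_0$, and hence on $\Lambda$. So $F^0_t$ acts on the monomials of weight zero through a character $\chi$. By the choice of the $\zeta_j$, the group $\ker\chi\cap\Lambda_0$ is generated by the exponents of $R_1,\ldots,R_e$. Thus $\ker\chi$ has rank $e$, and Lemma \ref{val} gives $a(X_t)\leq e$. \hfill$\square$

\section{Surface case}

From now on $n=2$. We use the following facts from \cite{ka} and \cite{d1}. A Kato surface with $b_2=r$ arises by the gluing of Section 2 from $r$ blowing-ups over the origin, where each center after the first, and finally $\sigma(0)$, lies on the exceptional curve last created. The surface depends only on the conjugacy class of the germ $F=\Pi\sigma$, and its {\em trace} is $\tr DF(0)$. If the trace is nonzero, the surface contains a cycle of rational curves with self-intersection number zero (see also \cite{en}).

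By a linear change of coordinates at each step we can make the next center the origin of the chart $\pi_0$. Hence $F$ is conjugate to a germ (\ref{F}) with all $t_k=0$ and with $\varphi$ tangent to the identity.

The next lemma is well known for Kato surfaces. We need it also when only some of the $t_k$ vanish.

\begin{Lemma}\label{zero}
If $n=2$ and some $t_k$ vanishes, then $a(X(F))=0$.
\end{Lemma}

{\em Proof}. For a nonconstant meromorphic germ $f$, let $\mu(f)$ be the intersection number at $0$ of its numerator and denominator, taken coprime. It is unchanged by composition with an invertible germ. By Noether's formula, applied to two general members of the pencil defined by $f$, we have $\mu(f\circ\pi_0)<\mu(f)$ if $\mu(f)>0$. If $\mu(f)=0$, then also $\mu(f\circ\pi_0)=0$.

Now $F$ is a composite of invertible germs and at least one copy of $\pi_0$. So $f\circ F=f$ implies $\mu(f)=0$, that is, $f$ or $1/f$ is holomorphic. A holomorphic germ invariant under a contraction is constant. \hfill$\square$

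\begin{Lemma}\label{nodrop}
Let $S$ be a surface of class VII with $a(S)=0$. If $S$ carries an effective divisor $D\neq0$ with $D^2=0$, then the algebraic dimension does not drop at $S$.
\end{Lemma}

{\em Proof}. Suppose that $\{S_t\}$ is a family with $S_0=S$ and $a(S_t)>0$ for $t\neq0$. Since $b_1=1$, we then have $a(S_t)=1$. A generator of $H^1(S,\Z)$ defines flat line bundles $N_\lambda$, $\lambda\in\C^*$, on the total space. For each $t$ the map $\lambda\mapsto N_\lambda|_{S_t}$ is an isomorphism $\C^*\ra\mathrm{Pic}^0(S_t)$.

The intersection form of $S$ is negative definite, so the class of $D$ is torsion. Replacing $D$ by a multiple, we may assume that $O(D)=N_{\lambda_0}|_S$, where necessarily $\lambda_0\neq1$. We have $\chi(S,N_{\lambda_0})=\chi(O_S)=0$ and $h^2(S,N_{\lambda_0})=h^0(K_S-D)=0$.

By Grauert's theory, the cohomology of $N_\lambda|_{S_t}$ for $(t,\lambda)$ near $(0,\lambda_0)$ is therefore computed by a square matrix of holomorphic functions. Its determinant $\delta(t,\lambda)$ vanishes exactly when $h^0(S_t,N_\lambda)>0$. As $a(S)=0$, there are only finitely many curves on $S$, so only countably many $N_\lambda|_S$ have sections. Thus $\delta(0,\cdot)\not\equiv0$, while $\delta(0,\lambda_0)=0$. By the Weierstrass preparation theorem, the zero set of $\delta$ contains a holomorphic curve $s\mapsto(s^\nu,\lambda(s))$ with $\nu\geq1$ and $\lambda(0)=\lambda_0$.

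For small $s\neq0$ we have $\lambda(s)\neq1$, so a nonzero section of $N_{\lambda(s)}$ on $S_{s^\nu}$ vanishes on a divisor $D_s\neq0$ with $D_s^2=0$. Every curve on $S_{s^\nu}$ lies in a fiber of its algebraic reduction. By Zariski's lemma, $D_s$ is a positive rational combination of whole fibers. Hence $h^0(S_{s^\nu},N_{\lambda(s)}^k)\geq2$ for some $k\geq1$.

One value of $k$ serves for uncountably many $s$. For this $k$ the inequality defines an analytic subset of the $s$-disc, so it holds at $s=0$ too. This gives $h^0(S,kD)\geq2$, contradicting $a(S)=0$. \hfill$\square$

\vspace{3mm}
{\em Proof of Theorem \ref{surf} and Corollary \ref{class}}. 1) A family with central fiber the minimal model of $S$ gives one with central fiber $S$, by blowing up successively along local sections through the centers. So we may assume that $S=X(F_o)$, with $F_o$ as in (\ref{F}) and $\varphi$ tangent to the identity. The matrix $DF_o(0)$ has zero trace and zero determinant, so it is nilpotent and Section 2 applies.

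Let all the $t_k$ and $g_k$ vary, and consider
\[ \theta(u)=\tr DF_u(0)=\tr\bigl(\diag(1,t_1)\,g_1\cdots\diag(1,t_r)\,g_r\bigr). \]
We have $\theta(o)=0$. On the other hand, the restriction of $\theta$ to $\{t_1=\cdots=t_r=0\}$ is the product of the upper left entries of the $g_k$, which is not identically zero near $o$. So no $t_k$ divides $\theta$ in the local ring at $o$, and the germ $\{\theta=0\}$ is not contained in $\{t_1\cdots t_r=0\}$.

We can therefore choose a holomorphic curve $u(s)$ in $\{\theta=0\}$ with $u(0)=o$, along which all $t_k$ are nonzero for $s\neq0$. For such $s$ the eigenvalues of $DF_{u(s)}(0)$ are $\al_s$ and $-\al_s$, with $0<|\al_s|<1$. They have the same absolute value, so there is no resonance, and $F_{u(s)}$ is linearizable by Poincar\'e's theorem. By Lemma \ref{hopf}, $X(F_{u(s)})$ is a blowing-up of $S(\al_s,-\al_s)$. This surface has algebraic dimension one by (\ref{diag}), whereas $a(S)=0$ by Lemma \ref{zero}.

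2) Let $\{S_t\}$ be a family in which the algebraic dimension drops at $S=S_0$. We use standard results on the classification of surfaces, for which see \cite[Chs.\ IV--VI]{bhpv}.

If $b_1(S)$ were even, all fibers would be K\"ahler. By \cite[Prop.\ 4.1]{fp}, the set $\{t;\ a(S_t)>a(S)\}$ would then be a countable union of analytic subsets of the disc, and so could not be the punctured disc. Hence $b_1(S)$ is odd and no fiber is algebraic. It follows that $a(S)=0$ and $a(S_t)=1$ for $t\neq0$, and that $S$ is of class VII.

By semicontinuity of the plurigenera, $S_t$ is of class VII for all but countably many $t$. For such a $t\neq0$ the minimal model of $S_t$, having algebraic dimension one, is a Hopf surface. So $\pi_1(S)$ has an infinite cyclic subgroup of finite index.

Let $\bar S$ be the minimal model of $S$. If $b_2(\bar S)=0$, this property of $\pi_1$ makes $\bar S$ a Hopf surface by a theorem of Kodaira \cite[V.18]{bhpv}, and then $\bar S$ contains an elliptic curve of self-intersection zero. If $\bar S$ is an Enoki surface, it contains a cycle of self-intersection zero. In either case the total transform of this curve in $S$ contradicts Lemma \ref{nodrop}. This proves 2), and the corollary follows from 1) and 2). \hfill$\square$

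\vspace{3mm}
{\em Proof of Theorem \ref{hyp}}. Put
\[ \pi'_s(z,w)=((w+s)z,w),\qquad \pi''_s(z,w)=(z,(z+s)w). \]
Here $\pi''_s=\pi_s$, and $\pi'_s$ is its conjugate by the exchange of $z$ and $w$. By Dloussky \cite{d2}, the germ of a hyperbolic Inoue surface with $b_2=r$ can be taken to be a composite of $r$ maps, each equal to $\pi'_0$ or $\pi''_0$, in which both kinds occur. Let $I$ and $J$ be the sets of positions of $\pi'_0$ and $\pi''_0$. After exchanging the coordinates we may assume that $1\in J$.

Replace the $k$-th factor by $\pi'_{t_k}$ or $\pi''_{t_k}$ accordingly. The resulting germ $F_t$ has the form (\ref{F}), and $DF_t(0)=\diag(\al,\bt)$ vanishes at $t=0$. We thus get a family $S_t=X(F_t)$ with $S_0=S$. We first show that it is the Kuranishi family of the pair.

The form $\omega=dz\wedge dw/(zw)$ is preserved by $\pi'_s$ and $\pi''_s$, and hence by $F_t$. So $\Pi^*\omega$ descends to a meromorphic two-form on $S_t$ which depends holomorphically on $t$. In the second chart of the blowing-up $\pi''_s$, given by $(\xi,\eta)\mapsto(\xi\eta-s,\xi)$, the form $\omega$ pulls back to
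\begin{equation}\label{node}
\frac{d\eta\wedge d\xi}{\xi\eta-s},
\end{equation}
and the same holds for $\pi'_s$ by symmetry. Thus the two-form on $S_t$ has no zeros. Its polar divisors $C_t$ form a flat family of anti-canonical curves, and $C_0=C$ since the anti-canonical curve of $S$ is unique.

Let $q_k$ be the origin of the second chart of the $k$-th blowing-up. It lies outside $\iota_k(\C^2)$, so it is not affected by the later blowing-ups and does not lie in $\sigma(B)$. The points $q_1,\ldots,q_r$ are therefore distinct points of $S_t$. By (\ref{node}), the curve $C_t$ has the equation $\xi\eta=t_k$ near $q_k$.

By \cite[Prop.\ 3.12]{fp2}, the curve $C$ has exactly $r$ nodes, and the Kuranishi space of $(S,C)$ maps isomorphically onto the product of the one-dimensional deformation spaces of these nodes. Our family induces the versal deformation $\xi\eta=t_k$ of the $k$-th node. Hence its classifying map is an isomorphism at $t=0$, as required.

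For $t\in A$ we have $a(S_t)=0$ by Lemma \ref{zero}. For $t\notin A$ the components of $F_t$ are $z$ and $w$ times units, so $S_t$ is a blowing-up of $S(\al,\bt)$ by Lemma \ref{hopf}. This proves 1). By (\ref{diag}), $a(S(\al,\bt))=1$ exactly when $\al^p=\bt^q$ for some $p,q\geq1$, which gives 2). Finally, in 3) a nonempty open subset of $T'$ is covered by the countably many $H_{p,q}$. By Baire's theorem and the irreducibility of $T'$, one of them contains $T'$. \hfill$\square$

\vspace{3mm}
{\em Remark 4.1}. If the germ $F_t$ of the last proof is composed with the exchange of $z$ and $w$, the central fiber becomes a half Inoue surface, and the square of the linear part becomes the homothety with ratio $t_1\cdots t_r$. Every fiber off $A$ is then elliptic. This is the situation of \cite{fp}, and it explains why no passage to a hypersurface $H_{p,q}$ is needed there.

\end{document}
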